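\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}{Problem}

\newcommand{\Rbb}{\mathbb R}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{On two measures of non-convexity in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a set $X\subseteq\Rbb^2$, let $\gamma(X)$ be the least number of convex sets whose union is $X$. Let $\chi(X)$ be the least number of colors in a coloring of $X$ such that $X$ contains every segment with equally colored endpoints. Cibulka et al.\ proved that $\gamma(X)$ is at most triply exponential in $\chi(X)$, confirming a conjecture of Matou\v{s}ek and Valtr.

We give a short self-contained proof, which yields the doubly exponential bound $\gamma(X)\le 3\chi(X)\cdot 2^{8^{\chi(X)}}$. It needs neither the decomposition theorem of Matou\v{s}ek and Valtr nor the Erd\H{o}s--Szekeres theorem.
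\end{abstract}

\section{Introduction}

The \emph{convexity number} $\gamma(X)$ of $X\subseteq\Rbb^d$ is the least number of convex sets whose union is $X$. Lower bounds on $\gamma(X)$ come from visibility. Points $p,q\in X$ \emph{see each other} if $X$ contains the segment $\overline{pq}$, and the pairs that do not see each other are the edges of the \emph{invisibility graph} on the vertex set $X$. We write $\omega(X)$ and $\chi(X)$ for the clique number and the chromatic number of this graph. Convex subsets of $X$ are independent, so $\omega(X)\le\chi(X)\le\gamma(X)$.

The study of reverse inequalities goes back to Valentine~\cite{Val}. For closed planar sets, Breen and Kay~\cite{BK} bounded $\gamma(X)$ by an exponential function of $\omega(X)$, Perles and Shelah~\cite{PS} by $\omega(X)^6$, and Matou\v{s}ek and Valtr~\cite{MV} by $18\omega(X)^3$. Without closedness no such bound exists: a suitably punctured disc has clique number $3$ and arbitrarily large convexity number~\cite{MV}. Punctures are the only obstacle. Let $\lambda(X)$ count the \emph{one-point holes} of $X$, that is, the path components of $\Rbb^2\setminus X$ consisting of a single point.

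\begin{theorem}[Matou\v{s}ek and Valtr~\cite{MV}]\label{thm:MV}
If $X\subseteq\Rbb^2$ has finite $\omega=\omega(X)$ and $\lambda=\lambda(X)$, then $\gamma(X)\le O(\omega^4+\lambda\omega^2)$.
\end{theorem}

In the same paper they conjectured that in the plane, $\chi(X)$ alone suffices to bound $\gamma(X)$. For complements of finite sets this follows from work of Lawrence and Morris~\cite{LM}; see Keller and Perles~\cite{KP} for recent results on such sets. The full conjecture was proved by Cibulka, Korbel\'a\v{r}, Kyn\v{c}l, M\'esz\'aros, Stola\v{r} and Valtr~\cite{CKKMSV}, who also showed that its analogue in $\Rbb^5$ is false.

\begin{theorem}[Cibulka et al.~\cite{CKKMSV}]\label{thm:old}
If $X\subseteq\Rbb^2$ has finite $\chi=\chi(X)$, then $\gamma(X)\le O\bigl(2^{2^{2^{\chi}+2}}\cdot\chi^3\bigr)$.
\end{theorem}

Their proof, the only one we know of, bounds $\lambda(X)$ by selecting one-point holes in convex position with the Erd\H{o}s--Szekeres theorem~\cite{ES} and building a shift graph around them. It then applies Theorem~\ref{thm:MV}. That theorem in turn rests on a reduction to closed polygonal sets, a decomposition into pseudotrapezoids, and a result of Breen and Kay on star-shaped sets.

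We avoid these tools and prove the following.

\begin{theorem}\label{thm:main}
If $X\subseteq\Rbb^2$ has finite $\chi=\chi(X)$, then
\[
\gamma(X)\le 3\chi\cdot 2^{8^{\chi}}.
\]
\end{theorem}

This implies Theorem~\ref{thm:old}, since $3\chi\le 2^\chi+2$ for every positive integer $\chi$.

The proof is in Section~\ref{sec:proof}. We label the bounded components of $\Rbb^2\setminus X$ by the colors found near their leftmost points, or on rays from these points. Components separated by a vertical line receive different labels. It follows that a few vertical lines cut every color class into pieces whose convex hulls lie in $X$.

Several ideas come from earlier work. The plan of first counting holes and then deducing a convex cover is that of Perles and Shelah~\cite{PS}. Lemma~\ref{lem:out} borrows two ideas from~\cite[Section~2]{CKKMSV}: short open segments ending at a one-point hole lie in $X$, and a line through one hole should be aimed just beside another. Passing from colors to sets of colors and then to families is the standard argument for shift graphs~\cite{HN}. What we add is the use of leftmost points, which replaces Theorem~\ref{thm:MV}, and of triples of neighboring rays, which removes the need for convex position.

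We write $x(p)$ for the first coordinate of $p$, and say that $p$ is \emph{left} of $q$, or $q$ is \emph{right} of $p$, if $x(p)<x(q)$. The closure of a set $A$ is $\cl A$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We may assume that $X\neq\emptyset$. Fix a coloring of $X$ with $\chi$ colors in which points of the same color see each other.

A \emph{hole} is a bounded connected component of $\Rbb^2\setminus X$. The \emph{span} of a hole $H$ is the projection of $\cl H$ to the $x$-axis; it is a compact interval, possibly a single point. If $\cl H$ has only one leftmost point, we call this point the \emph{tip} of $H$.

\begin{observation}\label{obs}
Let $H$ be a hole. A segment that meets $\cl H$ and avoids $X$ is contained in $H$.
\end{observation}

\begin{proof}
The union of $H$ and the segment is a connected subset of $\Rbb^2\setminus X$.
\end{proof}

We begin by reducing the theorem to counting holes with disjoint spans.

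\begin{lemma}\label{lem:cover}
If no $n+1$ holes have pairwise disjoint spans, then $\gamma(X)\le(2n+1)\chi$.
\end{lemma}

\begin{proof}
A family of compact intervals with no $n+1$ pairwise disjoint members can be pierced by $n$ points. This is a classical fact due to Gallai; as our family may be infinite, we recall the induction on $n$. If the family is nonempty, let $t$ be the infimum of the right endpoints. It is finite, since otherwise infinitely many members would be pairwise disjoint. The members missing $t$ lie to the right of $t$. No $n$ of them are pairwise disjoint, since we could add a member whose right endpoint is close enough to $t$. So $n-1$ further points pierce them.

Hence there are $n$ vertical lines whose union meets the closure of every hole. They partition the plane into $2n+1$ convex cells: the lines themselves and $n+1$ open regions. Let $A$ be the set of points of one color in one cell. It suffices to show that $\conv A\subseteq X$.

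Suppose that $q\in(\conv A)\setminus X$. By Carath\'eodory's theorem, $q$ lies in a triangle $T$ with vertices in $A$. The sides of $T$ lie in $X$, so $T$ is nondegenerate and contains the whole component of $q$ in $\Rbb^2\setminus X$. This component is a hole whose closure lies in $T$. But a nondegenerate $T$ lies in an open cell and meets none of the $n$ lines, a contradiction.
\end{proof}

The next two lemmas count the holes whose tips are in $X$ and outside $X$, respectively.

\begin{lemma}\label{lem:in}
A family of holes with pairwise disjoint spans, each having a tip that belongs to $X$, has at most $\chi^3$ members.
\end{lemma}

\begin{proof}
Let $H$ be a hole with tip $a\in X$. Since $a\notin H$, all points of $H$ are right of $a$. Call $u\in X$ an \emph{upper point} of $H$ if $u$ is right of $a$ and the upward vertical ray from $u$ avoids $H$.

There are upper points arbitrarily close to $a$. Indeed, as $H$ is connected, it meets the line $x=x(a)+\delta$ for every small $\delta>0$. Let $v_\delta$ be the highest point of $\cl H$ on this line. The vertical segment of length $\delta$ going up from $v_\delta$ is not contained in $H$. By Observation~\ref{obs} it contains a point of $X$, and this is an upper point. Finally, $v_\delta\to a$ as $\delta\to0$, because $a$ is the only leftmost point of the compact set $\cl H$.

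We can therefore choose an \emph{upper color} of $H$, one that appears on upper points arbitrarily close to $a$. Choose a \emph{lower color} symmetrically. Label $H$ by the ordered triple of its lower color, the color of $a$, and its upper color.

Suppose that two holes $H,H'$ of the family have the same label, with the tip $a$ of $H$ left of the tip $a'$ of $H'$. Pick any $b\in H$; then $x(a)<x(b)<x(a')$. Since $a$ sees $a'$, the point $b$ is not on $\overline{aa'}$, and by symmetry we may assume that it is above $\overline{aa'}$. Take upper points $u$ of $H$ and $u'$ of $H'$, both of the common upper color, so close to $a$ and $a'$ that $x(u)<x(b)$ and $b$ is still above $\overline{uu'}$.

Let $W$ be the open region above $\overline{uu'}$, whose boundary consists of $\overline{uu'}$ and the upward vertical rays from $u$ and $u'$. The hole $H$ avoids this boundary: the segment lies in $X$, the point $u$ is an upper point of $H$, and $u'$ is right of all of $H$. Yet $H$ contains $b\in W$, and it also contains points near $a$, which are left of $u$ and thus outside $W$. This contradicts the connectedness of $H$. So all the labels are distinct.
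\end{proof}

\begin{lemma}\label{lem:out}
Let $Q\subseteq\Rbb^2\setminus X$ have no two points on a vertical line. Suppose that every segment $\overline{pq}$ with $q\in Q$ and $p$ left of $q$ meets $X$. Then $|Q|\le 2^{8^\chi}$.
\end{lemma}

\begin{proof}
For $q\in Q$ and $s\in\Rbb$, let $R(q,s)$ be the ray going right from $q$ with slope $s$, and let $C(q,s)$ be the set of colors that appear on $R(q,s)\cap X$.

The intersection of $X$ with the line containing $R(q,s)$ has at most $\chi$ components, since points in different components do not see each other. So some open segment of this line with right endpoint $q$ is either contained in $X$ or disjoint from $X$. The hypothesis excludes the second option. Fix such a segment $\tau(q,s)\subseteq X$. The point $q\notin X$ separates it from $R(q,s)$, so no color on $\tau(q,s)$ belongs to $C(q,s)$. Consequently, for all $q,q'\in Q$ and $r,r'\in\Rbb$,
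\begin{equation}\label{eq:key}
\text{if $R(q,r)$ meets $\tau(q',r')$, then $C(q,r)\neq C(q',r')$.}
\end{equation}

A \emph{pattern} of $(q,s)$ is a triple of sets of colors that equals
\[
\bigl(C(q,s-\varepsilon),\;C(q,s),\;C(q,s+\varepsilon)\bigr)
\]
for a sequence of positive values of $\varepsilon$ tending to $0$. There are only $8^\chi$ triples of sets of colors, so every pair $(q,s)$ has a pattern. Label $q$ by the set of all patterns of all pairs $(q,s)$ with $s\in\Rbb$. There are at most $2^{8^\chi}$ labels.

Suppose that $q,q'\in Q$ have the same label, with $q$ left of $q'$. Let $s$ be the slope of $\overline{qq'}$ and let $(A^-,A^0,A^+)$ be a pattern of $(q,s)$. It is also a pattern of $(q',s')$ for some $s'$.

If $s'=s$, then $R(q,s)$ meets $\tau(q',s)$ and $C(q,s)=A^0=C(q',s)$, contrary to~\eqref{eq:key}.

If $s'>s$, fix $r'\in(s,s')$ with $C(q',r')=A^-$. The segment $\tau(q',r')$ lies below the line $qq'$. As a point $p$ moves along this segment to $q'$, the slope of $\overline{qp}$ tends to $s$ continuously from below. Thus $R(q,s-\varepsilon)$ meets $\tau(q',r')$ for \emph{every} sufficiently small $\varepsilon>0$. One such $\varepsilon$ satisfies $C(q,s-\varepsilon)=A^-$, contrary to~\eqref{eq:key}.

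The case $s'<s$ is symmetric, with $A^+$ in place of $A^-$. So all the labels are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H_1,\dots,H_m$ be holes with pairwise disjoint spans. The spans stay disjoint under every sufficiently small rotation of the plane, and the segments in the boundary of the convex set $\conv(\cl H_i)$ have at most countably many directions. To bound $m$, we may therefore assume that no such segment is vertical, so that every $H_i$ has a tip.

By Lemma~\ref{lem:in}, at most $\chi^3$ of the tips belong to $X$. A segment going left from the tip of $H_i$ is not contained in $H_i$, so it meets $X$ by Observation~\ref{obs}. Hence Lemma~\ref{lem:out} applies to the remaining tips, and $m\le\chi^3+2^{8^\chi}$. Lemma~\ref{lem:cover} now gives
\[
\gamma(X)\le\bigl(2\cdot2^{8^\chi}+2\chi^3+1\bigr)\chi\le 3\chi\cdot2^{8^\chi}.\qedhere
\]
\end{proof}

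\section{Concluding remarks}

After a rotation, any finite set of one-point holes satisfies the hypothesis of Lemma~\ref{lem:out}. This removes one exponential from the bound on $\lambda(X)$ in~\cite{CKKMSV}.

\begin{corollary}
If $X\subseteq\Rbb^2$ has finite $\chi=\chi(X)$, then $\lambda(X)\le 2^{8^\chi}$.
\end{corollary}

In particular, a reader willing to use Theorem~\ref{thm:MV}, as is done in~\cite{CKKMSV}, needs only Lemma~\ref{lem:out} to obtain Theorem~\ref{thm:old}. The corollary also extends to all planar sets the bound $2^{2^{O(\chi)}}$ that Lawrence and Morris~\cite{LM} obtained for complements of finite sets.

Lemma~\ref{lem:out} is the only step of our proof with a superpolynomial bound, and we do not know whether both of its exponentials are needed.

\begin{problem}
Is $\gamma(X)\le 2^{O(\chi(X))}$ for all $X\subseteq\Rbb^2$ with finite $\chi(X)$?
\end{problem}

\end{document}
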